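\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\bX}{\mathbf X}
\newcommand{\hY}{\hat{\mathbf Y}}

\begin{document}
\title{The Strong Converse for the Finite-State Multiple Access Channel, and Its Failure with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Finite-State Multiple Access Channel (FS-MAC) with time-invariant feedback is studied at error probabilities that do not vanish. Permuter, Weissman and Chen found its capacity region, with a weak converse, for indecomposable channels without feedback and for ergodic Markov channels with feedback. We strengthen the first result to an exponential strong converse, with no added hypothesis. We do the same for the second when the state transitions are positive and the law of the feedback depends on at most one input. For general feedback the strong converse is false, even for memoryless channels with two senders: for every $\epsilon\in(0,1)$, allowing error probability $\epsilon$ can raise the sum rate by any prescribed amount. The same construction shows that the feedback capacity region is discontinuous in the channel, so that no sequence of continuous outer bounds converges to it.
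\end{abstract}

\section{Introduction}

A strong converse states that the error probability tends to one outside the capacity region. For the memoryless Multiple Access Channel (MAC) without feedback it was proved by Dueck \cite{Dueck} and by Ahlswede \cite{Ahlswede}. Kosut \cite{Kosut} showed that, at a fixed error probability, the rates exceed the region by $O(n^{-1/2})$. Fong and Tan \cite{FongTan} treated the Gaussian MAC, and Han and Yagi \cite{HanYagi} studied the $\epsilon$-capacity regions of mixtures of memoryless MACs.

Kramer \cite{Kramer} used code-trees to give a multi-letter formula for the capacity region of the memoryless MAC with feedback. Permuter, Weissman and Chen \cite{PWC,PWCj} extended it to two families of FS-MACs: channels with an ergodic Markov state and arbitrary time-invariant feedback \cite[Thm.~3]{PWC}, and indecomposable channels without feedback \cite[Thm.~5]{PWC}. Their converses rest on Fano's inequality and are weak. Matsuta and Uyematsu \cite{MU} gave a general formula for MACs with deterministic feedback.

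Kosut and Kliewer \cite{KK} tied strong converses for memoryless networks to the question of whether a link of negligible rate can enlarge the capacity region. Langberg and Effros \cite{LE} showed that one bit can do so under the maximal error criterion. Here the error is always averaged over the messages.

In this work we decide whether the two capacity theorems of \cite{PWC} hold at every error probability $\epsilon<1$. The theorem without feedback does, and the probability of correct decoding decays exponentially outside the region (Theorem~\ref{t_strong}). The theorem with feedback does for a subfamily of channels, but in general it does not, even when there is only one state (Theorem~\ref{t_fail}). Our counterexample feeds back different functions of the output to the two senders. The case in which both see the entire output remains open.

The strong converse combines Dueck's wringing idea with the change of measure of Gu and Effros \cite{GE} and Tyagi and Watanabe \cite{TW}. The counterexample was suggested by a three-player game of Holmgren and Yang \cite{HY}, in which non-signaling players win all repetitions at once with constant probability. We need such an effect with two players and a fixed finite channel, and obtain it by a ``folding'' construction. It uses the chained Bell game \cite{BC} and noisy Popescu--Rohrlich boxes \cite{PR}. Games were built into MACs in \cite{LALS}. Arranging copies of the encoders in a ring follows the method of \cite{FLM}; see also \cite{WSF}.

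Section~\ref{s_model} fixes the model and Section~\ref{s_prelim} collects the tools. Section~\ref{s_fb} gives the counterexample and Section~\ref{s_nofb} the strong converse. Section~\ref{s_app} draws some consequences.

\section{Channel Model}\label{s_model}

We use the model of \cite{PWC}. Alphabets are finite, logarithms are binary, and $x=(x_1,x_2)\in\mathcal X$ denotes the pair of inputs. Given the past, the output and state at time $i$ have law $P(y_i,s_i|x_i,s_{i-1})$. The initial state has a law of full support, is independent of the messages, and is revealed to no one.

The messages $M=(M_1,M_2)$ are independent and uniform on sets of sizes $2^{nR_1}$ and $2^{nR_2}$. The input of sender $l$ at time $i$ is a function of $M_l$ and $z_l^{i-1}$, where $z_{l,i}=f_l(y_i)$ for fixed maps $f_1,f_2$. Constant maps mean no feedback. The decoder estimates $M$ from $Y^n$, with average error probability $P_e=1-P_c$.

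The region $\C_\epsilon$ is the closure of the set of rate pairs attained by code sequences with $\limsup P_e\le\epsilon$, and $C^\Sigma_\epsilon$ is its largest sum rate. The capacity region is $\C=\C_0$, which is convex by time sharing. The \emph{strong converse} is the assertion that $\C_\epsilon=\C$ for all $\epsilon<1$.

The channel is \emph{Markov} if
\begin{equation}\label{e_markov}
P(y,s'|x,s)=P(s'|s)P(y|x,s)
\end{equation}
and the state process is stationary and ergodic. A memoryless channel is a Markov channel with one state. Of an \emph{indecomposable} channel \cite[Sec.~4.6]{Gallager} we use only this consequence of the definition: there is an integer $\nu$ such that, for every input string of length $\nu$, the laws of $S_\nu$ from any two initial states are within $1/2$ in total variation.

\section{Preliminaries}\label{s_prelim}

\subsection{Code-trees and directed information}

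A code-tree of depth $L$ for sender $l$ assigns an input to each feedback string of length less than $L$. Throughout, $Q$ denotes the law of two \emph{independent} random code-trees $A_1,A_2$. From initial state $s$, given trees produce the output $y^L$ with probability
\[
W(y^L\|x^L,s)=\sum_{s_1,\dots,s_L}\prod_{i=1}^L P(y_i,s_i|x_i,s_{i-1}),\qquad s_0=s,
\]
where $x^L$ is the input that the trees select along $y^L$. Put
\[
I_1(Q,s)=I(A_1;Y^L|A_2),\quad I_2(Q,s)=I(A_2;Y^L|A_1),\quad I_{12}(Q,s)=I(A_1,A_2;Y^L).
\]
These are the three directed informations of \cite{PWC}; for example $I_1=I(X_1^L\to Y^L\|X_2^L)$. Independence of the trees gives $I_1\le I_{12}\le I_1+I_2$.

For a Markov channel, evaluate the same quantities with a hidden stationary initial state. Let $\mathcal R_L$ be the union over $Q$ of the sets of nonnegative pairs with $LR_1\le I_1$, $LR_2\le I_2$ and $L(R_1+R_2)\le I_{12}$. We quote two results, whose proofs are in \cite{PWCj}.

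\begin{fact}[{\cite[Thm.~1]{PWC}}]\label{f_inner}
For every FS-MAC, $L$ and $Q$, the region $\C$ contains each nonnegative pair for which $LR_1$, $LR_2$ and $L(R_1+R_2)$ are at most $[\min_s I_j(Q,s)-\log|\mathcal S|]^+$, with $j=1,2,12$ respectively.
\end{fact}

\begin{fact}[{\cite[Thm.~3]{PWC}}]\label{f_cap}
For a Markov FS-MAC with any feedback maps, $\C=\lim_n\mathcal R_n$. In particular, $\C$ contains every subsequential limit of points $R^{(n)}\in\mathcal R_n$.
\end{fact}

\subsection{Rings, walks and tokens}

Fix an even integer $\ell\ge4$. We need two cyclic objects of length $\ell$, and give them different names.

The \emph{ring} has \emph{nodes} $i\in\mathbb Z_\ell$, and \emph{link} $i$ joins nodes $i$ and $i+1$. Even nodes stand for copies of sender 1 and odd nodes for copies of sender 2. A \emph{box} is a conditional law that takes an input from each sender and returns an output to each. It is \emph{ring-compatible} if, whatever inputs the $\ell$ nodes choose, one output per node can be drawn so that on every link the two outputs have the law that the box prescribes for the two inputs.

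The \emph{cycle} has \emph{vertices} $\mathbb Z_\ell$. Its $\ell$ \emph{edges} are the pairs $(u,v)$ with $u$ even and $v=u\pm1$. For even $u$ and odd $v$, let $\phi(u,v)\in\F_2$ be $1$ if $(u,v)=(0,1)$ and $0$ otherwise. A \emph{walk} assigns to each node $i$ a vertex $w_i$ of the same parity as $i$, so that each link is mapped to an edge. It is \emph{even} if the values of $\phi$ on the $\ell$ links sum to $0$ in $\F_2$.

\begin{lemma}\label{l_walk}
(a) There is a randomly chosen walk that uses each edge exactly once and maps each link to a uniformly distributed edge.
(b) An even walk omits some edge, and has $w_{i-1}=w_{i+1}$ for some $i$.
\end{lemma}

\begin{IEEEproof}
For (a), take $w_i=w_0\pm i$, with $w_0$ a uniform even vertex and an independent uniform sign. For (b), a walk that omits no edge uses each edge once, so it is not even. A walk that never reverses direction omits no edge.
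\end{IEEEproof}

Let $d=2\ell-2$, and let $\one\in\F_2^d$ be the all-ones vector. A \emph{token} for a bit $\varphi$ is a pair
\[
(p,\;p+\varphi\one+\xi),
\]
one half for each sender, where $p$ is uniform on $\F_2^d$ and $\xi$ is independent of $p$. In a \emph{valid} token, $\xi$ is uniform among the vectors of Hamming weight $1$. In a \emph{void} token, it is uniform among those of weight $\ell-1$. Two vectors $p,p'$ \emph{certify} $\varphi$ if $p+p'+\varphi\one$ has weight $1$.

\begin{lemma}\label{l_token}
Attach a bit $\varphi_i$ to each link $i$.

(a) If each node holds a vector, and the two vectors on every link $i$ certify $\varphi_i$, then $\sum_i\varphi_i=0$.

(b) Label each link valid or void. If some link is void, or if $\sum_i\varphi_i=0$, then one random vector per node can be drawn so that each link $i$ carries a token for $\varphi_i$ of the labeled kind.
\end{lemma}

\begin{IEEEproof}
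(a) Summing around the ring writes $(\sum_i\varphi_i)\one$ as a sum of $\ell$ unit vectors, and $\ell<d$.

(b) We first find vectors $\xi_i$ of the prescribed weights with $\sum_i\xi_i=(\sum_i\varphi_i)\one$. Adding $\one$ preserves the weight $\ell-1=d/2$, so under either hypothesis it suffices to obtain the sum $0$. Let $m$ be the number of void links. The number of valid links has the same parity as $m$.
\begin{itemize}
\item If $m$ is even, use one vector on all void links and one on all valid links.
\item If $m=1$, put distinct unit vectors on the $\ell-1$ valid links and their sum on the void link.
\item If $m\ge3$ is odd, take two vectors of weight $\ell-1$ whose supports share $\ell/2-1$ positions. Their sum has weight $\ell$, so it is a unit vector plus a vector of weight $\ell-1$. These four vectors serve three void links and one valid link. The remaining links cancel in pairs.
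\end{itemize}
Apply one uniformly random permutation of the coordinates to all the $\xi_i$. Draw $p_0$ uniformly and independently, and put $p_{i+1}=p_i+\varphi_i\one+\xi_i$. This closes up around the ring and gives each link the required law.
\end{IEEEproof}

\section{FS-MAC with time-invariant feedback}\label{s_fb}

We construct a memoryless channel that gives the senders keys hidden from the receiver. They can pass a key to the receiver, and so convey more data, whenever they win a game on the cycle. Every code loses about one key in $\ell$ on average. However, the feedback lets the senders make all their games depend on a single random event, and when that event is favorable they lose fewer.

\subsection{The channel}

Let $k=6\ell$, and let $B$ be a positive integer. One channel use operates $k$ key boxes, a folding box, an unfolding box and a gate. These parts have separate inputs and independent randomness.

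\emph{Key box.} Sender $l$ enters $r_l\in\F_2^B$. The box draws a uniform edge $(u,v)$, and an independent uniform key $U_e\in\F_2^B$ for every edge $e$. Sender 1 receives $u$ and the masked keys $r_1+U_e$ for the two edges $e$ at $u$. Sender 2 receives $v$ and $r_2+U_e$ for the two edges at $v$.

\emph{Folding box.} Sender 1 enters a list of even vertices $u_0,\dots,u_k$, and sender 2 a list of odd vertices $v_0,\dots,v_k$. The box draws a uniform edge $(u^+,v^+)$ and gives each sender its endpoint. For each $j\in\{0,\dots,k\}$ and each edge $e$, it then independently issues a token for $\phi(u_j,v_j)$. This token is void if $e=(u^+,v^+)$ and valid otherwise.

\emph{Unfolding box.} Each sender enters a list as above, a symbol from its own output alphabet of the folding box, and one extra vector in $\F_2^d$. The input pair is \emph{consistent} if
\begin{enumerate}
\item the entered pair $(u^+,v^+)$ is an edge, and the extra vectors certify $\phi(u^+,v^+)$;
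\item for every $j$ and every $e\ne(u^+,v^+)$, the entered vectors with index $(j,e)$ certify $\phi(u_j,v_j)$.
\end{enumerate}
For each $j\in\{0,\dots,k\}$ the box independently issues a token for $\phi(u_j,v_j)$. These tokens are valid if the input pair is consistent and void otherwise.

\emph{Gate.} Sender 1 enters an even vertex $u$, a bit $a_1$, and a string in $\F_2^B$ for each of the two edges at $u$. Sender 2 enters an odd vertex $v$, a bit $a_2$, and a string for each edge at $v$. If $(u,v)$ is an edge, $a_1+a_2=\phi(u,v)$, and the two strings for $(u,v)$ agree, then the gate output $O$ is that string. Otherwise $O$ is an erasure.

Let $Z_l$ be everything that the boxes return to sender $l$. The channel output is $Y=(Z_1,Z_2,O)$, and $f_l(Y)=Z_l$. This is a memoryless MAC with time-invariant feedback, so Fact~\ref{f_cap} applies to it.

\subsection{Inner bound}

\begin{theorem}[Inner bound]\label{t_in}
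For this channel, $C^\Sigma_{1/\ell}\ge kB+\bigl(1-\frac5{6\ell}\bigr)B$.
\end{theorem}

\begin{IEEEproof}
Take $n=(k+1)N+2$; other lengths are reached by padding. Inputs that are not mentioned are constant. The code has four steps.
\begin{enumerate}
\item \emph{Data.} Sender 2 enters $kn$ uncoded message strings into the key boxes. At times $1,\dots,N$, sender 1 enters the $kN$ symbols of a codeword for the $2^B$-ary erasure channel with erasure probability $1/d$. Afterwards it enters zeros. Let $e_{t,1},\dots,e_{t,k}$ be the edges drawn by the key boxes at time $t\le N$. Each sender knows its endpoint of each of these edges and, after removing its mask, the two keys at that endpoint.
\item \emph{Folding.} Fix any edge $e_{1,0}$. At time $t+1$, for $t=1,\dots,N$, the senders enter their endpoints of $e_{t,0},\dots,e_{t,k}$ into the folding box. Call the edge that it draws $e_{t+1,0}$.
\item \emph{Unfolding.} At time $2N+2-t$, for $t=N,\dots,1$, they enter the lists and outputs of the $t$th folding into the unfolding box. For $t=N$ the extra vectors are $0$ and $(1,0,\dots,0)$, which certify the bit $0$. For $t<N$ they are the halves of the token for $\phi(e_{t+1,0})$ issued by the preceding unfolding.
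\item \emph{Gate.} At times $N+3,\dots,n$ they run through the $kN$ pairs $(t,j)$ with $j\ge1$, in decreasing order of $t$. Each sender enters its endpoint of $e_{t,j}$ and its two keys. Its bit is the first coordinate of its half of the token for $\phi(e_{t,j})$, which the unfolding box has issued by then.
\end{enumerate}

The event $\phi(e_{N+1,0})=0$ has probability $1-1/\ell$ and is independent of the messages. Condition on it. The first input pair to the unfolding box is then consistent, so the tokens issued are valid. This makes the next input pair consistent, and by induction all tokens issued in step 3 are valid.

The gate therefore outputs the key of $e_{t,j}$ unless the first coordinate of the corresponding $\xi$ is $1$. These exceptions have probability $1/d$, and are independent of each other and of the messages. The receiver has seen the masked key, so each delivered key reveals a symbol of sender 1. It thus observes the intended erasure channel, and can decode $M_1$ with vanishing error at any rate below $\frac{k}{k+1}(1-\frac1d)B$.

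In every key box, the two masked copies of the shared key add up to $r_1+r_2$. Knowing $M_1$, the receiver obtains $M_2$, which has rate $kB$. Finally, $d\ge3\ell/2$ gives
\[
\frac{k}{k+1}\Bigl(1-\frac1d\Bigr)\ge1-\frac1{6\ell}-\frac2{3\ell}=1-\frac5{6\ell}.
\]
\end{IEEEproof}

\subsection{Outer bound}

\begin{lemma}\label{l_comp}
The key, folding and unfolding boxes are ring-compatible.
\end{lemma}

\begin{IEEEproof}
For a key box, draw the walk of Lemma~\ref{l_walk}(a) and place an independent uniform key on each link. Node $i$ receives $w_i$ and the keys of its two links, masked by its input and indexed by the edges to which those links are mapped.

For the folding box, assign the vertices $u^+,v^+$ by Lemma~\ref{l_walk}(a). For each index $(j,e)$, one link is mapped to $e$ and so requires a void token. Apply Lemma~\ref{l_token}(b), independently for each index.

For the unfolding box, if some link has an inconsistent input pair, Lemma~\ref{l_token}(b) applies to each $j$. Suppose that all links are consistent. By condition 1 and Lemma~\ref{l_token}(a), the entered vertices $u^+,v^+$ form an even walk. By Lemma~\ref{l_walk}(b) it omits an edge $e$. By condition 2, the vectors with index $(j,e)$ certify $\phi(u_j,v_j)$ on every link. By Lemma~\ref{l_token}(a) these bits sum to $0$ around the ring, for each $j$. So Lemma~\ref{l_token}(b) applies again.
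\end{IEEEproof}

\begin{theorem}[Outer bound]\label{t_out}
There is a constant $c_\ell$, independent of $B$, such that
\[
C^\Sigma_\epsilon\le kB+\Bigl(1-\frac1\ell\Bigr)B+2c_\ell\qquad\text{for all }\epsilon<1/\ell.
\]
\end{theorem}

\begin{IEEEproof}
Take any code of length $n$ with $P_e<1/\ell$. Give each node of the ring an independent uniform message, and let it run the encoder of its sender. At each time, draw the feedback of all nodes as in Lemma~\ref{l_comp}, with fresh randomness, and apply the gate on every link. Given the whole past, each link sees one use of the true channel. Hence the two messages and the output $Y^n_{(i)}$ on link $i$ have the same joint law as in the real system.

The decoder is correct on all links with probability at least $1-\ell P_e=:2^{-\gamma}$. A tilde will mark quantities conditioned on this event, so that $\tilde P\le2^\gamma P$.

Given the inputs, each output pair of a key box has probability at most $2^{-3B}$, since three keys are involved. Under $\tilde P$, the output on a link determines its two messages. Each value of $Y^n_{(i)}$ therefore has $\tilde P$-probability at most $2^{\gamma-n(R_1+R_2+3kB)}$, and
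\begin{equation}\label{e_low}
\tilde H(Y^n_{(i)})\ge n(R_1+R_2+3kB)-\gamma.
\end{equation}

Let $T$ record, over all times, the vertices and token halves received by all nodes, the vertices they enter into the gate, and the links on which the gate erases. It takes at most $2^{c_\ell n}$ values, with $c_\ell$ independent of $B$. The output $Y^n_{(i)}$ is determined by $T$, by $4kn$ masked keys, and by the gate outputs $O^n_{(i)}$. Thus
\begin{equation}\label{e_up}
\tilde H(Y^n_{(i)})\le c_\ell n+4kBn+\tilde H(O^n_{(i)}|T).
\end{equation}

Let $\Lambda_i$ consist of the message of node $i$ and all keys placed on links $i-1$ and $i$. By induction on time, the inputs of node $i$ are functions of $(T,\Lambda_i)$. Since $\ell\ge4$, the variables $\Lambda_{i-1}$ and $\Lambda_{i+1}$ involve disjoint messages and keys, and are independent under $P$. Their mutual information under $\tilde P$ is then at most $D(\tilde P\|P)\le\gamma$, so
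\begin{equation}\label{e_ind}
\tilde I(\Lambda_{i-1};\Lambda_{i+1}|T)\le\gamma+c_\ell n.
\end{equation}

For each time $t$ we select a link $\iota_t$, as a function of $T$. If the gate erases on some link, select the first such link. Otherwise the vertices entered into the gate form a walk. This walk is even, because $\phi$ on each link is the sum of the bits entered by its two nodes. By Lemma~\ref{l_walk}(b) we may select the first $i$ with $w_{i-1}=w_{i+1}$. Links $i-1$ and $i$ are then mapped to the same edge, so nodes $i-1$, $i$ and $i+1$ all entered the same string for it. That string is the gate output on link $i$.

It follows that the gate outputs on link $i$ at the times with $\iota_t=i$ are a function of $(T,\Lambda_{i-1})$, and also a function of $(T,\Lambda_{i+1})$. Their joint entropy given $T$ is bounded by \eqref{e_ind}. Each other gate output has at most $B$ bits of entropy given $T$. Hence
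\[
\tilde H(O^n_{(i)}|T)\le\gamma+c_\ell n+B\,\tilde E\bigl|\{t:\iota_t\ne i\}\bigr|.
\]
The last term averages to $(1-1/\ell)Bn$ over the links. With \eqref{e_low} and \eqref{e_up},
\[
R_1+R_2\le kB+(1-1/\ell)B+2c_\ell+2\gamma/n.
\]
If $\limsup P_e<1/\ell$, then $\gamma$ is bounded for large $n$, and the theorem follows.
\end{IEEEproof}

\subsection{$\epsilon$-capacity}

The two bounds differ by $B/(6\ell)-2c_\ell$. Taking $B$ large proves our first main result.

\begin{theorem}[Failure of the strong converse]\label{t_fail}
For every even $\ell\ge4$ and every $G>0$, there is a two-sender discrete memoryless MAC with time-invariant feedback such that
\[
C^\Sigma_{1/\ell}\ge C^\Sigma_\epsilon+G\qquad\text{for all }0\le\epsilon<1/\ell.
\]
In particular, for every $\epsilon\in(0,1)$ and $G>0$, some such channel has $C^\Sigma_\epsilon\ge C^\Sigma_0+G$.
\end{theorem}

\section{FS-MAC without feedback, or with restricted feedback}\label{s_nofb}

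In this section the channel satisfies one of two conditions.
\begin{enumerate}
\item[(A)] It is indecomposable and there is no feedback.
\item[(B)] It is Markov, $P(s'|s)>0$ for all $s,s'$, and the joint law $P(z_1,z_2|x_1,x_2,s)$ depends on at most one of the two inputs.
\end{enumerate}
Condition (A) is the hypothesis of \cite[Thm.~5]{PWC}. Condition (B) includes feedback of noisy or quantized state information. Neither requires the receiver to know the state.

We write $K$ for constants that depend only on the channel and may change from line to line. Under (B) put $\nu=1$. The block length $L$ is always a multiple of $\nu$. For $\lambda\in[0,1]$ let
\[
C_\lambda=\max_{\C}\,(R_1+\lambda R_2),\qquad
J(Q,s)=(1-\lambda)I_1(Q,s)+\lambda I_{12}(Q,s),\qquad
J_L^*=\max_{Q,s}J(Q,s),
\]
where the last maximum is over trees of depth $L$.

\subsection{Inner bound}

\begin{lemma}\label{l_couple}
Assume (A). There is a sub-probability mass function $\rho$ on output strings, and a constant $\kappa>0$, with the following property. For all $L$, $x^L$, $s$ and $s^*$, the runs of the channel from $s$ and $s^*$ can be coupled so that the first output $Y^L$ is a fixed function of the second output $\hat Y^L$ and a string $V$ with $E[\rho(V)^{-\kappa}]\le K$.
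\end{lemma}

\begin{IEEEproof}
Cut time into segments of length $\nu$. If the two states agree at the start of a segment, use identical transitions. Otherwise couple the segment so that the final states agree with probability at least $1/2$.

Let $\tau$ count the segments that start in different states, so that $\Pr(\tau=j)\le2^{1-j}$. Let $V$ be the first $\nu\tau$ symbols of $Y^L$; the remaining symbols agree with $\hat Y^L$. Give each string of length $\nu j$ the mass $\rho=2^{-j-1}|\mathcal Y|^{-\nu j}$, and take $1/\kappa=2(1+\nu\log|\mathcal Y|)$. Then $\rho(V)^{-\kappa}\le2\cdot2^{\tau/2}$, which has bounded mean.
\end{IEEEproof}

\begin{lemma}\label{l_block}
Under (A) or (B), $J_L^*\le LC_\lambda+K$.
\end{lemma}

\begin{IEEEproof}
Assume (A). In Lemma~\ref{l_couple}, $H(V)\le E[-\log\rho(V)]\le K$ for any input law. Hence each $I_j(Q,s)$ varies by at most $K$ with $s$. Take $(Q,s)$ attaining $J^*_L$. By Fact~\ref{f_inner} and $I_1\le I_{12}\le I_1+I_2$, the region $\C$ contains
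\[
\tfrac1L\bigl([I_1-K]^+,\,[I_{12}-I_1-K]^+\bigr),
\]
which proves the claim.

Assume (B), and let $(Q,s)$ attain $J^*_{L+1}\ge J^*_L$. Conditioning on the first input pair, the first output and $S_1$ changes $J$ by at most $K$. Given the first inputs and output, the remaining trees of depth $L$ are independent. By \eqref{e_markov}, $S_1$ is independent of all these variables and has law $P(\cdot|s)$. So for some law $Q'$ of independent trees of depth $L$,
\[
\sum_{s'}P(s'|s)\bigl(J^*_L-J(Q',s')\bigr)\le K.
\]
All terms are nonnegative and all $P(s'|s)$ are positive. Therefore $J(Q',s')\ge J^*_L-K$ for every $s'$.

Hiding a stationary initial state costs at most $\log|\mathcal S|$. The corner point $\frac1L(I_1,I_{12}-I_1)\in\mathcal R_L$ given by $Q'$ thus has $L(R_1+\lambda R_2)\ge J^*_L-K$.

It remains to see that $\mathcal R_L\subseteq\C$. Concatenate $N$ independent pairs of trees. Each block starts in a stationary state that is independent of its own trees. By independence of the trees, each of the three informations is at least the sum of its values over the blocks. So $\mathcal R_L\subseteq\mathcal R_{NL}$ for all $N$, and Fact~\ref{f_cap} applies.
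\end{IEEEproof}

\subsection{Outer bound}

\begin{theorem}[Outer bound]\label{t_finite}
Assume (A) or (B). Let a code of length $n$ have $P_c=2^{-\gamma}$. For every $L$ and $\eta\in(0,1]$, with $N=\lceil n/L\rceil$,
\begin{equation}\label{e_finite}
n(R_1+\lambda R_2)\le NJ^*_L+K\Bigl(N+\gamma+\eta NL+L\sqrt{N\gamma/\eta}\Bigr).
\end{equation}
\end{theorem}

\begin{IEEEproof}
Pad the code to $N$ blocks of length $L$. Fix an initial state from which decoding succeeds with probability at least $P_c$. Let $\bX_b$ be the inputs in block $b$. For each block we define a starting state $\sigma_b$, an output $\hY_b$, and two further variables $V_b,\Gamma_b$.
\begin{itemize}
\item Under (A), $\sigma_b$ is a fixed state $s^*$. Couple the true channel, in each block, to a copy restarted from $s^*$. Let $\hY_b$ and $V_b$ be as in Lemma~\ref{l_couple}, and let $\Gamma_b$ be empty.
\item Under (B), $\sigma_b=S_{(b-1)L}$, $\hY_b$ is the true output, and $V_b=S_{bL}$. Let $\Gamma_b$ consist of $V_b$ and the feedback to both senders in the block. Let $\rho$ be uniform on $\mathcal S$, and $\kappa=1$.
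\end{itemize}
In both cases, given the messages and the earlier blocks, $\hY_b$ is the output of the channel started in $\sigma_b$, and $\rho(V_b)^{-\kappa}$ has mean at most $K$.

Let $\theta_1,\dots,\theta_N$ be i.i.d.\ Bernoulli$(\eta)$ coins, independent of everything else. Put
\[
\Xi_b=(\bX_b,\hY_b),\qquad
\Omega_b=(\theta_b,\hY_b,V_b,\theta_b\bX_b),\qquad
T_b=(\theta_b,\Gamma_b,\theta_b\Xi_b),
\]
where an entry multiplied by $\theta_b$ is included only if $\theta_b=1$. Then $\Omega^N$ determines $Y^n$, and $\Omega_b$ determines $T_b$. Let $\tilde P\le2^\gamma P$ be the law conditioned on correct decoding. The coins keep their law and their independence under $\tilde P$.

\emph{Step 1: under $P$, the messages are independent given $T^b$.} The state $\sigma_b$ is a function of $T^{b-1}$. The tree $A_{l,b}$ used by sender $l$ in block $b$ is a function of $(M_l,T^{b-1})$. If $\theta_b=1$, then $P(T_b|M,T^{b-1})$ is a function of $T^b$ times two indicators, each saying that one tree selects the disclosed inputs. If $\theta_b=0$, it depends on neither tree under (A), and on at most one under (B). So $P(T^b|M)$ factors into a function of $(M_1,T^b)$ and a function of $(M_2,T^b)$, as claimed.

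Consequently, given $T^{b-1}$, the pair $\Xi_b$ is generated under $P$ by independent trees, with some law $Q_b$, from the state $\sigma_b$. Let $q_b(y^L)$ be the resulting output law. Let $q_b(y^L|a_2)$ be the output law when the second tree is fixed to $a_2$; it depends on $a_2$ only through the inputs selected along $y^L$. For histories of probability zero choose these laws arbitrarily. For both laws put $\bar q_b=(q_b+|\mathcal Y|^{-L})/2$, and define
\[
\psi_b=\log W(\hY_b\|\bX_b,\sigma_b)-\lambda\log\bar q_b(\hY_b)-(1-\lambda)\log\bar q_b(\hY_b|A_{2,b}).
\]
This is a function of $(T^{b-1},\Xi_b)$. Nonzero values of $W$ are at least $2^{-KL}$, and $\bar q_b\ge q_b/2$. Hence, almost surely,
\begin{equation}\label{e_psi}
|\psi_b|\le KL,\qquad E[\psi_b|T^{b-1}]\le J^*_L+1.
\end{equation}

\emph{Step 2: change of measure.} Define
\[
\mu(\Omega^N)=\prod_bP(\theta_b)\,\bar q_b(\hY_b)\,\rho(V_b)\,|\mathcal X|^{-L\theta_b},
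\]
and define $\mu(\Omega^N|M_2)$ in the same way with $\bar q_b(\hY_b|A_{2,b})$. Each has total mass at most $1$. The decoding sets are disjoint, so
\[
\tilde E\,\frac{\mu(\Omega^N)}{P(\Omega^N|M)}\le2^{\gamma-n(R_1+R_2)},\qquad
\tilde E\,\frac{\mu(\Omega^N|M_2)}{P(\Omega^N|M)}\le2^{\gamma-nR_1}.
\]
Also $P(\Omega^N|M)\le\prod_bP(\theta_b)W(\hY_b\|\bX_b,\sigma_b)$. Apply Jensen's inequality to the two bounds and add them with weights $\lambda$ and $1-\lambda$:
\begin{equation}\label{e_meta}
n(R_1+\lambda R_2)\le\gamma+\sum_b\tilde E\psi_b+\eta NL\log|\mathcal X|+\tilde E\sum_b\log\frac1{\rho(V_b)}.
\end{equation}
Since $\tilde E\prod_b\rho(V_b)^{-\kappa}\le2^\gamma K^N$, Jensen's inequality bounds the last term by $K(N+\gamma)$.

\emph{Step 3: wringing.} Let $D_b$ be the divergence of $\tilde P_{\Xi_b|T^{b-1}}$ from $P_{\Xi_b|T^{b-1}}$, averaged under $\tilde P$. Under both laws, $T_b$ discloses $\Xi_b$ on an independent event of probability $\eta$. The chain rule and data processing give
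\[
\gamma\ge D(\tilde P_{T^N}\|P_{T^N})\ge\eta\sum_bD_b.
\]
By \eqref{e_psi} and Pinsker's inequality, $\tilde E\psi_b\le J^*_L+1+KL\sqrt{D_b}$. By Cauchy--Schwarz, $\sum_b\sqrt{D_b}\le\sqrt{N\gamma/\eta}$. Substituting into \eqref{e_meta} proves \eqref{e_finite}.
\end{IEEEproof}

\subsection{$\epsilon$-capacity}

The two bounds combine to give our second main result.

\begin{theorem}[Exponential strong converse]\label{t_strong}
Assume (A) or (B). There is a constant $c>0$, depending only on the channel, such that every code of length $n$ whose rate pair lies at Euclidean distance $\Delta$ from $\C$ satisfies
\[
P_c\le2^{\,1-cn\min(\Delta,1)^4}.
\]
In particular, $\C_\epsilon=\C$ for all $\epsilon<1$.
\end{theorem}

\begin{IEEEproof}
We may assume $\Delta>0$ and $P_c=2^{-\gamma}>0$. The convex set $\C$ is closed under lowering either rate. So the vector from the nearest point of $\C$ to $(R_1,R_2)$ is an outer normal with nonnegative coordinates. After exchanging the senders if necessary,
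\[
R_1+\lambda R_2\ge C_\lambda+\Delta\qquad\text{for some }\lambda\in[0,1].
\]

Put $\delta=((1+\gamma)/n)^{1/4}$. If $\delta>1$, the claim holds for any $c\le1$. Otherwise take $\eta=\delta$ and $L=\nu\lceil1/\delta\rceil$. Since $1/n\le\delta^4$, we have $L\le Kn\delta^3$, $NL\le n+L\le Kn$ and $N\le Kn\delta$. Also $\gamma\le n\delta^4$, so each error term in \eqref{e_finite} is at most $Kn\delta$. Lemma~\ref{l_block} gives $NJ^*_L\le nC_\lambda+Kn\delta$. Hence $\Delta\le K\delta$, that is, $1+\gamma\ge n(\Delta/K)^4$.
\end{IEEEproof}

In condition (B), the joint law of the feedback cannot be replaced by its two marginals. For the channel of Section~\ref{s_fb}, each $Z_l$ on its own is uniform whatever the inputs are.

\section{Applications}\label{s_app}

We record three further conclusions about channels with feedback:
\begin{enumerate}
\item One bit passed between the encoders can enlarge the capacity region of a memoryless MAC.
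\item The capacity region is not a limit of continuous outer bounds.
\item For Markov channels, the bound on $\C_\epsilon$ from Fano's inequality can be attained.
\end{enumerate}

\subsection{One bit of cooperation}

\begin{corollary}\label{c_bit}
On the channel of Theorem~\ref{t_fail}, let sender 1 pass a single bit to sender 2 at one fixed time in the block. Then sum rate $C_0^\Sigma+G$ can be approached with vanishing error.
\end{corollary}

\begin{IEEEproof}
After the last folding in the proof of Theorem~\ref{t_in}, sender 1 reports whether its endpoint of $e_{N+1,0}$ is $0$. Sender 2 then knows $\varphi=\phi(e_{N+1,0})$, and adds $\varphi\one$ to its first extra vector. The first input pair to the unfolding box is now always consistent.
\end{IEEEproof}

\subsection{Continuous outer bounds}

Without feedback, \cite[Thms.~4 and 5]{PWC} give outer bounds that hold for each $n$ and converge to the capacity region of an indecomposable channel. With feedback, no bounds of this kind can be continuous in the channel.

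\begin{corollary}
For every $G>0$ there are alphabets, feedback maps and memoryless channels $W_\beta\to W_0$ as $\beta\downarrow0$, with
\[
C^\Sigma_0(W_\beta)\ge C^\Sigma_0(W_0)+G\qquad\text{for all }\beta\in(0,1].
\]
Hence every upper bound on the sum capacity that is valid for all channels on these alphabets, and continuous in the transition matrix, is loose by at least $G$ at $W_0$.
\end{corollary}

\begin{IEEEproof}
Add to the channel of Theorem~\ref{t_fail} a binary input for sender 1. Add to $Z_2$ a symbol that equals this input with probability $\beta$ and is erased otherwise. For $\beta=0$ the capacity region is unchanged. For $\beta>0$, sender 1 conveys the bit of Corollary~\ref{c_bit} with vanishing error by repeating it $\lceil\sqrt N\rceil$ times before the unfolding starts.
\end{IEEEproof}

\subsection{Tightness of Fano's inequality}

The next result also shows that positivity cannot be dropped from condition (B).

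\begin{theorem}
Every Markov FS-MAC satisfies $\C_\epsilon\subseteq(1-\epsilon)^{-1}\C$. For each rational $\epsilon\in(0,1)$, equality holds for some Markov channel that has positive capacity and whose feedback does not depend on the inputs.
\end{theorem}

\begin{IEEEproof}
By Fano's inequality, the pair with coordinates $[(1-P_e)R_l-1/n]^+$ lies in $\mathcal R_n$. Fact~\ref{f_cap} gives the inclusion.

Write $1-\epsilon=j/m$. Let $\alpha_1,\alpha_2,\dots$ be i.i.d.\ uniform on $\mathbb Z_m$, and let $S_{i-1}=(\alpha_i,\alpha_{i+1})$. Sender 2 has a single input letter. Sender 1 enters a guess in $\mathbb Z_m$ and a data bit. The output has two parts. The first is $\alpha_{i+1}-\alpha_i$, and only this part is fed back. The second is the data bit if the guess equals $\alpha_i$, and a fresh uniform bit otherwise.

The symbol $\alpha_i$ is independent of the message and the past feedback, so each guess is right with probability $1/m$. Hence
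\[
I(M_1;Y^n)\le I(M_1;Y^n|\alpha^{n+1})\le n/m,
\]
and the capacity is at most $1/m$.

On the other hand, a guess of $\alpha_1$ extends through the feedback to guesses of all the $\alpha_i$, which are all right or all wrong. The sender first transmits $\lceil\sqrt n\rceil$ zeros under each of the $m$ guesses. This identifies $\alpha_1$ to the receiver with probability tending to one. The sender then transmits its message $j$ times, under $j$ different guesses. The rate tends to $1/j$ and the success probability to $j/m$. With all $m$ guesses, the same code achieves rate $1/m$ with vanishing error.
\end{IEEEproof}

\section{Conclusions and Future Directions}

The directed information formula for an indecomposable FS-MAC without feedback describes the achievable rates at every error probability below one. With time-invariant feedback this remains true under condition (B), but it can fail at any prescribed positive error probability, even for a memoryless channel.

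Two questions remain. The first is the strong converse when both senders see the entire output. Our construction does not reach that case, because the senders could then exchange the bit of Corollary~\ref{c_bit} through the channel. The second is the right power of $\Delta$ in Theorem~\ref{t_strong}. At a fixed error probability our bound allows an excess rate of $O(n^{-1/4})$, against $O(n^{-1/2})$ for the memoryless MAC without feedback \cite{Kosut}.

\end{document}
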